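\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[centering]{geometry}
\usepackage{tcolorbox}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the uniform DKW inequality]{A short proof of the uniform Dvoretzky-Kiefer-Wolfowitz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Bartl and Mendelson. Let $\cH$ be a class of standardised functions with subexponential increments and bounded densities, and let $\gamma=\gamma_1(\cH)\in[1,m]$. If $\Delta\geq c_1\frac{\gamma}{m}\log^2(\frac{em}{\gamma})$, then with probability at least $1-2\exp(-c_2\Delta m)$,
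\[
\sup_{h\in\cH}\,\sup_{t\in\R}\left|\frac1m\sum_{i=1}^m 1_{\{h(X_i)\leq t\}}-\P(h(X)\leq t)\right|\leq\sqrt\Delta .
\]
The proof consists of one exponential moment estimate and one chaining argument. Its constants are explicit, and $c_2$ is absolute. A separate example shows that the power of the logarithm is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A distribution function $F$ on the real line can be recovered from $m$ independent observations up to an error of order $1/\sqrt m$. More precisely, the \emph{Dvoretzky-Kiefer-Wolfowitz} (DKW) inequality \cite{dkw}, with Massart's constant \cite{massart}, says that the empirical distribution function $F_m$ satisfies
\[
\P\left(\|F_m-F\|_{L_\infty}>\sqrt\Delta\right)\leq 2\exp(-2\Delta m)\qquad\text{for all }\Delta>0.
\]
Bartl and Mendelson \cite{bm.uniform} discovered that an estimate of this form holds for a whole class of random variables at once, provided that $\Delta$ exceeds a threshold governed by the geometry of the class. The purpose of this article is to give a simpler proof of their theorem.

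Let $X,X_1,\dots,X_m$ be independent and identically distributed with values in a measurable space $\mathcal X$, and let $\cH$ be a class of real measurable functions on $\mathcal X$. For $h\in\cH$ write
\[
F_h(t)=\P(h(X)\leq t),\qquad F_{m,h}(t)=\frac1m\sum_{i=1}^m1_{\{h(X_i)\leq t\}},
\]
and $\|h\|_{L_2}=(\E h^2(X))^{1/2}$. We adopt the measurability convention of \cite{bm.uniform}: there is a countable $\cH'\subset\cH$ such that each $h\in\cH$ is the pointwise limit of a sequence in $\cH'$.

\subsection{The uniform DKW inequality}

The threshold is expressed through Talagrand's $\gamma_1$-functional.

\begin{definition}
Subsets $(\cH_s)_{s\geq0}$ of $\cH$ form an \emph{admissible sequence} if $|\cH_0|=1$ and $|\cH_s|\leq2^{2^s}$ for all $s$. Writing $\pi_sh$ for a point of $\cH_s$ at minimal $L_2$-distance from $h$, put
\[
\gamma_1(\cH)=\inf_{(\cH_s)\text{ admissible}}\ \sup_{h\in\cH}\ \sum_{s\geq0}2^s\|h-\pi_sh\|_{L_2}.
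\]
\end{definition}

The hypotheses are those of \cite{bm.uniform}.

\begin{assumption}
\label{ass}
The functions in $\cH$ have mean zero and variance one, and $L,D\geq1$ are such that:
\begin{enumerate}[(a)]
\item $\P(|h(X)-h'(X)|>tL\|h-h'\|_{L_2})\leq2\exp(-t)$ for all $h,h'\in\cH\cup\{0\}$ and $t>0$;
\item each $h(X)$, $h\in\cH$, has a density bounded by $D$.
\end{enumerate}
\end{assumption}

\begin{tcolorbox}
\begin{theorem}
\label{thm:main}
Let $\cH$ satisfy Assumption \ref{ass}, let $1\leq\gamma_1(\cH)\leq m$, and suppose that
\begin{equation}
\label{eq:restriction}
\Delta\geq10^4LD\,\frac{\gamma_1(\cH)}{m}\log^2\left(\frac{em}{\gamma_1(\cH)}\right).
\end{equation}
Then, with probability at least $1-2\exp(-10^{-4}\Delta m)$,
\[
\sup_{h\in\cH}\|F_{m,h}-F_h\|_{L_\infty}\leq\sqrt\Delta.
\]
\end{theorem}
\end{tcolorbox}

This is the main theorem of \cite{bm.uniform}, where $10^4LD$ and $10^{-4}$ appear as unspecified constants depending on $L$ and $D$. It is shown there that \eqref{eq:restriction} is optimal up to logarithmic factors. The following example, which plays no part in the proof of Theorem \ref{thm:main}, settles the power of the logarithm for general classes.

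\begin{proposition}
\label{prop:sharp}
There are absolute constants $L,c_1,c_2$ such that for every $m\geq16$, some finite class $\cH$ satisfies Assumption \ref{ass} with constants $L$ and $D=1$, has $1\leq\gamma_1(\cH)\leq c_1$, and obeys
\[
\E\sup_{h\in\cH}|F_{m,h}(0)-F_h(0)|\geq c_2\frac{\log m}{\sqrt m}.
\]
\end{proposition}

If Theorem \ref{thm:main} held with $\log^\alpha$ in place of $\log^2$ for some $0\leq\alpha<2$ (and with any constants depending on $L$ and $D$), then tail integration would bound this expectation by a multiple of $\log^{\alpha/2}(m)/\sqrt m$, a contradiction.

\subsection{Earlier work, structure, and notation}

\emph{Earlier work:}
The closest work is \cite{bm.uniform}, which contains the only other proof of Theorem \ref{thm:main} that we know of. The two proofs are compared in Section \ref{sec:differences}. The role of $\gamma_1$ was identified earlier, for linear functionals of a gaussian vector, in \cite{bm.gaussian}. The recent article \cite{bm.marginals} treats the $L_1$-distance between $F_{m,h}$ and $F_h$, for which the relevant functional is $\gamma_2$.

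Our tools are classical. Squeezing an indicator between two Lipschitz functions is a standard device. Koltchinskii and Panchenko \cite{kp} applied it to empirical distribution functions indexed by a class, together with the contraction inequality, and obtained the rate $m^{-1/4}$ in the L\'evy distance for Donsker classes. Generic chaining with Bernstein-type increments is due to Talagrand, see \cite{talagrand} and also \cite{dirksen}.

\emph{Structure:}
Section \ref{sec:overview} explains the idea, and Section \ref{sec:proof} contains the complete proof of Theorem \ref{thm:main}. Proposition \ref{prop:sharp} is proved in the Appendix.

\emph{Notation:}
For a bounded measurable $f\colon\mathcal X\to\R$, put
\[
\nu(f)=\frac1m\sum_{i=1}^mf(X_i)-\E f(X).
\]
The symbols $\lesssim$, $\gtrsim$ and $\sim$ hide positive absolute constants.

\section{Proof overview}
\label{sec:overview}

Let $\eps\sim\sqrt\Delta$ be the target accuracy and let $\lambda$ be the logarithm in \eqref{eq:restriction}. In this informal section we treat $L$ and $D$ as absolute constants.

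\vspace{0.5em}
\noindent
\emph{Step 1:} Smoothing. Because the densities are bounded, it costs an error of order $\eps$ to replace the indicators of half-lines by finitely many \emph{ramps} $\varphi$, each of which falls from $1$ to $0$ over an interval of length about $\eps$.

\vspace{0.5em}
\noindent
\emph{Step 2:} The increments of a ramp are both small and rare. Outside an event of probability $O(\eps^2)$, the difference $|h-h'|$ is at most $r\sim\lambda\|h-h'\|_{L_2}$. In that case $|\varphi\circ h-\varphi\circ h'|\lesssim\min\{1,r/\eps\}$. Moreover, this increment vanishes unless $h$ is within $r$ of the sloping part of $\varphi$, which has probability $O(\eps+r)$. A single exponential moment records both facts, and also absorbs the exceptional event.

\vspace{0.5em}
\noindent
\emph{Step 3:} Chaining. The $s$-th link of a chain then costs a multiple of
\[
\frac{\lambda^2}{\eps m}\,2^s\|\pi_{s+1}h-\pi_sh\|_{L_2},
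\]
and at most $\lambda$ links cost an additional $\eps/\lambda$. The total is of order $\eps$ as soon as $\eps^2m\gtrsim\lambda^2\gamma_1(\cH)$, and that is \eqref{eq:restriction}.

\subsection{Comparison with the proof in \cite{bm.uniform}}
\label{sec:differences}

In \cite{bm.uniform} the indicators themselves are chained, at matching quantiles. This calls for a comparison of the quantile functions of nearby random variables, and for a bound on the symmetric difference of their level sets. More importantly, a difference of two indicators does not become uniformly small as $h'$ approaches $h$. Bernstein's inequality therefore charges $2^s/m$ for the $s$-th link however short it is, and the chain must stop when $2^{s}\sim\sqrt\Delta m$. The remainder $h-\pi_{s}h$ needs a proof of its own: a stability lemma for empirical distribution functions, a passage to monotone rearrangements, a union bound over sparse sign vectors, and a second chaining argument based on a second form of Bernstein's inequality.

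None of these steps is needed here. The increments of a ramp do become small, so one estimate serves the entire chain. We also do not use the classical DKW inequality.

Three ideas are retained from \cite{bm.uniform}. The chain starts where $2^s\sim\Delta m$. The two hypotheses are combined by asking whether $|h-h'|$ exceeds its $L_2$-norm by a logarithmic factor. And the second logarithm comes from counting the levels between $\Delta m$ and $\sqrt\Delta m$.

\section{Proof of the main result}
\label{sec:proof}

\subsection{Setting up the argument}

There is nothing to prove if $\Delta\geq1$, so let $\Delta<1$ and put
\[
\gamma=\gamma_1(\cH),\qquad\lambda=\log\left(\frac{em}{\gamma}\right)\geq1,\qquad\eps=\frac{\sqrt\Delta}{100}<\frac1{100}.
\]
By \eqref{eq:restriction},
\begin{equation}
\label{eq:parameters}
\eps^2m\geq LD\gamma\lambda^2\geq\lambda
\qquad\text{and}\qquad
e^{1-\lambda}=\frac\gamma m\leq\frac{\eps^2}{D}\leq\eps^2.
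\end{equation}

For $j\in\mathbb Z$ let $t_j=j\eps/D$. The ramp $\varphi_j$ is the continuous function that equals $1$ on $(-\infty,t_j]$, equals $0$ on $[t_{j+1},\infty)$, and is affine in between. Let $\Phi=\{\varphi_j:|j|\leq D/\eps^2+2\}$. By \eqref{eq:parameters},
\begin{equation}
\label{eq:ramps}
|\Phi|\leq\frac{2D}{\eps^2}+5\leq\frac{eD}{\eps^2}\leq e^\lambda\leq\exp(\eps^2m).
\end{equation}

\subsection{The increment estimate}

The first lemma is a standard form of Bernstein's inequality.

\begin{lemma}
\label{lem:markov}
Let $f$ be bounded, and let $b,q>0$ satisfy $\E\exp(|f(X)|/b)\leq1+q$. For any $\theta\in(0,1]$ and $u>0$, with probability at least $1-2e^{-u}$,
\[
|\nu(f)|\leq b\left(\theta q+\frac{u}{\theta m}\right).
\]
\end{lemma}

\begin{proof}
Since $\theta\leq1$, the exponential series gives $e^{\theta y}\leq1+\theta y+\theta^2(e^{|y|}-1)$ for $y\in\R$. Thus $Y=\pm f(X)/b$ satisfies $\E e^{\theta Y}\leq\exp(\theta\E Y+\theta^2q)$. By independence, $\E\exp(\pm\theta m\nu(f)/b)\leq\exp(m\theta^2q)$, and Markov's inequality completes the proof.
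\end{proof}

The key estimate is the following.

\begin{lemma}
\label{lem:increment}
Let $\varphi\in\Phi$, $h,h'\in\cH$ and $r=LD\lambda\|h-h'\|_{L_2}$. For any $\theta\in(0,1]$ and $u>0$, with probability at least $1-2e^{-u}$,
\begin{equation}
\label{eq:increment}
|\nu(\varphi\circ h-\varphi\circ h')|\leq7\theta r+\min\left\{1,\frac r\eps\right\}\frac{u}{\theta m}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $r>0$. Let $\varphi=\varphi_j$ and set
\[
f=\varphi\circ h-\varphi\circ h',\qquad b=\min\left\{1,\frac r\eps\right\},\qquad V=\frac Dr\,|h(X)-h'(X)|.
\]
As $\varphi$ takes values in $[0,1]$ and is $(D/\eps)$-Lipschitz,
\[
|f(X)|\leq\min\left\{1,\frac{rV}{\eps}\right\}\leq b\max\{1,V\}.
\]
If $V\leq1$ and $f(X)\neq0$, then $h(X)\in[t_j-r/D,\,t_{j+1}+r/D]$. By Assumption \ref{ass}(b), this has probability at most $\eps+2r$. By Assumption \ref{ass}(a) and \eqref{eq:parameters}, $e^k\,\P(V>k)\leq2e^{(1-\lambda)k}\leq2\eps^{2k}$ for $k\geq1$. Therefore
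\begin{align*}
\E\exp(|f(X)|/b)-1
&\leq(e-1)(\eps+2r)+\sum_{k\geq1}e^{k+1}\,\P(k<V\leq k+1)\\
&\leq2(\eps+2r)+2e\sum_{k\geq1}\eps^{2k}
\ \leq\ 3\eps+4r.
\end{align*}
Since $\max\{\eps,r\}=r/b$, Lemma \ref{lem:markov} applies with $q=7r/b$.
\end{proof}

\subsection{The chaining argument}

We show that with probability at least $1-2\exp(-\eps^2m)$,
\begin{equation}
\label{eq:smooth}
|\nu(\varphi\circ h)|\leq71\eps\qquad\text{for all }\varphi\in\Phi\text{ and }h\in\cH.
\end{equation}

Fix an admissible sequence for which $\sum_{s\geq0}2^s\|h-\pi_sh\|_{L_2}\leq2\gamma$ for all $h\in\cH$, and put $r_s(h)=LD\lambda\|\pi_{s+1}h-\pi_sh\|_{L_2}$. By the triangle inequality and \eqref{eq:parameters},
\begin{equation}
\label{eq:length}
\sum_{s\geq0}2^sr_s(h)\leq3LD\lambda\gamma\leq\frac{3\eps^2m}{\lambda}.
\end{equation}
Let $s_0\geq0$ be the integer with $\eps^2m\leq2^{s_0}<2\eps^2m$, and for $s\geq s_0$ set
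\[
\theta_s=\min\left\{1,\frac{\lambda2^s}{\eps m}\right\},\qquad u_s=8\cdot2^s.
\]
If $\theta_s<1$, then $2^{s-s_0}<1/\eps$. By \eqref{eq:parameters}, the number of such $s$ is at most
\begin{equation}
\label{eq:levels}
1+\log_2(1/\eps)\leq1+\log(1/\eps^2)\leq\lambda.
\end{equation}

For every $\varphi\in\Phi$, apply
\begin{enumerate}[$\cdot$]
\item Lemma \ref{lem:markov}, with $(b,q,\theta,u)=(1,2,\eps,u_{s_0})$, to $\varphi\circ g$ for each $g\in\cH_{s_0}$, and
\item Lemma \ref{lem:increment}, with $(\theta,u)=(\theta_s,u_s)$, to each pair in $\cH_{s+1}\times\cH_s$, for each $s\geq s_0$.
\end{enumerate}
By \eqref{eq:ramps}, at most $2|\Phi|\,|\cH_s|\,|\cH_{s+1}|\leq\exp(4\cdot2^s)$ of these applications use $u_s$. Hence all the resulting estimates hold outside an event of probability at most
\[
\sum_{s\geq s_0}2\exp(-4\cdot2^s)\leq2\exp(-2^{s_0})\leq2\exp(-\eps^2m).
\]

Suppose that they hold, and let $\varphi\in\Phi$ and $h\in\cH$. At the start of the chain,
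\[
|\nu(\varphi\circ\pi_{s_0}h)|\leq2\eps+\frac{8\cdot2^{s_0}}{\eps m}\leq18\eps.
\]
For the $s$-th link, the last term in \eqref{eq:increment} is at most $8\eps/\lambda$ if $\theta_s<1$, and at most $8\cdot2^sr_s(h)/(\eps m)$ if $\theta_s=1$. As $\lambda\geq1$, in both cases
\[
|\nu(\varphi\circ\pi_{s+1}h-\varphi\circ\pi_sh)|\leq\frac{15\lambda}{\eps m}\,2^sr_s(h)+\frac{8\eps}{\lambda}\,1_{\{\theta_s<1\}}.
\]
Summing over the links and using \eqref{eq:length} and \eqref{eq:levels}, we find that
\[
|\nu(\varphi\circ\pi_nh)|\leq18\eps+45\eps+8\eps=71\eps\qquad\text{for every }n\geq s_0.
\]

It remains to let $n\to\infty$. Since $\sum_n\|h-\pi_nh\|_{L_2}<\infty$, almost surely $\pi_nh(X)\to h(X)$ for all $h$ in the countable class $\cH'$, and the same is true at $X_1,\dots,X_m$. The ramps are bounded and continuous, so dominated convergence gives \eqref{eq:smooth}, first for $h\in\cH'$ and then for pointwise limits of such functions, that is, for all $h\in\cH$.

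\subsection{Removing the smoothing---proof of Theorem \ref{thm:main}}

Suppose that \eqref{eq:smooth} holds and let $h\in\cH$. If $|t|\leq1/\eps$, choose $j$ with $t_j\leq t<t_{j+1}$. Then $\varphi_{j-1}$ and $\varphi_{j+1}$ belong to $\Phi$, and
\[
\varphi_{j-1}\leq1_{(-\infty,t]}\leq\varphi_{j+1}.
\]
The two ramps agree outside $[t_{j-1},t_{j+2}]$, an interval that contains $h(X)$ with probability at most $3\eps$. Consequently,
\[
|F_{m,h}(t)-F_h(t)|\leq71\eps+3\eps=74\eps.
\]

By Chebyshev's inequality $F_h(-1/\eps)\leq\eps^2$, and so $F_{m,h}(-1/\eps)\leq75\eps$. By monotonicity, $F_h(t)$ and $F_{m,h}(t)$ both lie in $[0,75\eps]$ for $t<-1/\eps$. In the same way, both lie in $[1-75\eps,1]$ for $t>1/\eps$. Thus
\[
\sup_{h\in\cH}\|F_{m,h}-F_h\|_{L_\infty}\leq75\eps\leq\sqrt\Delta
\]
with probability at least $1-2\exp(-\eps^2m)=1-2\exp(-10^{-4}\Delta m)$.
\qed

\appendix
\section{The power of the logarithm}

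Here we prove Proposition \ref{prop:sharp}. We use the norm $\|Z\|_{\psi_1}=\inf\{a>0:\E e^{|Z|/a}\leq2\}$. By Markov's inequality, Assumption \ref{ass}(a) holds if $\|h-h'\|_{\psi_1}\leq L\|h-h'\|_{L_2}$ on $\cH\cup\{0\}$.

\vspace{0.5em}
\noindent
\emph{Step 1:} The class.
Let $N=\lfloor\log_{16}m\rfloor\geq1$. For $N<s\leq2N$, split $(2^{-s},2^{1-s}]$ into $2^s$ intervals of length $4^{-s}$, called the \emph{cells of level $s$}. Let $\Sigma$ consist of all $\sigma\colon[0,\sqrt3]\to\{-1,1\}$ that are constant on each cell and equal to $1$ off the cells. Write $\sigma|s$ for the list of values of $\sigma$ on the cells of level at most $s$. In a Euclidean space, take orthonormal vectors $e_0$ and $e_\tau$, one for each such list $\tau$, and set
\[
v_\sigma=ae_0+\frac1N\sum_{s=N+1}^{2N}2^{-s}e_{\sigma|s},
\]
where $a>0$ makes these unit vectors.

Let $X=(\eta,U,G,g)$ have independent components: $\eta$ is uniform on $\{0,1\}$, $U$ is uniform on $[-\sqrt3,\sqrt3]$, $G$ is a standard gaussian vector, and $g$ is a standard gaussian variable. Define
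\[
h_\sigma=\eta\,\sigma(|U|)\,U+(1-\eta)\inr{G,v_\sigma},\qquad\cH=\{h_\sigma:\sigma\in\Sigma\}\cup\{g\}.
\]
Since $\sigma(|U|)U$ is distributed as $U$, every function in $\cH$ has a symmetric law with variance one and a density bounded by $1$.

\vspace{0.5em}
\noindent
\emph{Step 2:} Increments and complexity.
Let $s$ be the lowest level at which $\sigma$ and $\sigma'$ differ. Then $\|v_\sigma-v_{\sigma'}\|_2\sim2^{-s}/N$. The variable $W=(\sigma-\sigma')(|U|)\,U$ satisfies $|W|\leq2^{2-s}$ and $\P(W\neq0)\leq2^{-N}$, whence $\|W\|_{\psi_1}\leq2^{2-s}/(N\log2)$. It follows that
\[
\frac{2^{-s}}N\lesssim\|h_\sigma-h_{\sigma'}\|_{L_2}\lesssim\|h_\sigma-h_{\sigma'}\|_{\psi_1}\lesssim\frac{2^{-s}}N.
\]
Every other pair of distinct functions in $\cH\cup\{0\}$ has $L_2$-distance $1$ or $\sqrt2$ and $\psi_1$-distance $\lesssim1$. So Assumption \ref{ass} holds with an absolute constant $L$.

Let $\cH_0=\{g\}$. For $s\geq1$, let $\cH_s$ consist of $g$ and one $h_\sigma$ for each choice of signs on the cells of level less than $s$. There are fewer than $2^s$ such cells, so the sequence is admissible. The term $2^s\|h-\pi_sh\|_{L_2}$ is at most $\sqrt2$ for $s=0$, is $\lesssim1/N$ for $1\leq s\leq2N$, and vanishes for $s>2N$. Hence $\gamma_1(\cH)\lesssim1$. Also $\gamma_1(\cH)\geq\sqrt2$, because $\|g-h_\sigma\|_{L_2}=\sqrt2$ for all $\sigma$.

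\vspace{0.5em}
\noindent
\emph{Step 3:} The deviation at zero.
For a cell $C$ of level $s$, let
\[
S_C=\sum_{i=1}^m\eta_i\sgn(U_i)1_C(|U_i|).
\]
The summands are independent, symmetric and $\{-1,0,1\}$-valued. Thus $w=\E S_C^2=m4^{-s}/(2\sqrt3)\geq1/4$ and $\E S_C^4\leq w+3w^2\leq7w^2$. By H\"older's inequality, $\E|S_C|\geq\sqrt{w/7}\gtrsim2^{-s}\sqrt m$.

Choose $\hat\sigma\in\Sigma$, as a function of $(\eta_i,U_i)_{i=1}^m$ alone, so that $\hat\sigma S_C=|S_C|$ on each cell $C$. In the sum $\sum_i\sgn(h_{\hat\sigma}(X_i))$, the indices with $\eta_i=1$ and $|U_i|$ in a cell contribute $\sum_C|S_C|$. The remaining indices contribute mean zero, because $\hat\sigma=1$ off the cells and $\hat\sigma$ is independent of $(G_i)_{i=1}^m$. Almost surely $F_h(0)-F_{m,h}(0)=\frac1{2m}\sum_i\sgn(h(X_i))$ for all $h\in\cH$, and therefore
\[
\E\sup_{h\in\cH}|F_{m,h}(0)-F_h(0)|\geq\frac1{2m}\sum_C\E|S_C|\gtrsim\frac1m\sum_{s=N+1}^{2N}2^s\cdot2^{-s}\sqrt m=\frac N{\sqrt m}.
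\]
As $N\sim\log m$, this proves Proposition \ref{prop:sharp}.
\qed

\end{document}
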